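# Lefschetz fibrations on cotangent bundles with few critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed connected $n$-manifold, $n\ge2$. We construct a Lefschetz fibration on $T^*M$ with at most $n+1$ critical points and, if $n\ge 6$, one with at most $\operatorname{cat}(M)+3$, where $\operatorname{cat}$ is the Lusternik–Schnirelmann category. Earlier general constructions need as many critical points as a Morse function on $M$. We also prove a lower bound. It shows that the minimal number is exactly $\operatorname{cat}(M)+1$ for $n\le3$, for aspherical manifolds, and in a metastable range.

## 1. Introduction

### 1.1. Introduction

A Lefschetz fibration encodes a Weinstein manifold by a list of Lagrangian spheres in a fiber, one for each critical point [Se]. Giroux and Pardon [GP] proved that such a presentation always exists, without an explicit bound on its length. Bai and Côté [BC] asked for the minimal number $\operatorname{Lef}(X)$ of critical points of a Lefschetz fibration with Weinstein fibers on $X$, where $X$ is taken up to Liouville homotopy. They showed that it exceeds the Rouquier dimension of the wrapped Fukaya category. Hanlon, Hicks and Lazarev [HHL] proved similar bounds for the number of critical values.

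Upper bounds come from explicit constructions. For $X=T^*M$, Johns [Jo] treated surfaces, and Lee [Le] gave an algorithm in all dimensions whose input is a handle decomposition of $M$. Giroux [Gi] then extended any Morse function on $M$ to a Lefschetz fibration. Breen, Roy and Wang [BRW] refined the constructions of Johns and Lee in their work on regular Lagrangians. These constructions spend one critical point on each handle. They therefore bound $\operatorname{Lef}(T^*M)$ by the Morse number of $M$, which is arbitrarily large in every dimension $n\ge2$.

We replace the Morse number by the Lusternik–Schnirelmann category.

### 1.2. Results

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, possibly nonorientable. We normalize the category so that $\operatorname{cat}(S^n)=1$. A *ball decomposition* is like a handle decomposition, except that each ball may be attached along an arbitrary domain in its boundary (Definition 2.1).

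**Theorem 1.1** (Technical statement is Theorem 3.5). *A decomposition of $M$ into $k$ balls gives a Lefschetz fibration on $T^*M$ with Weinstein fiber and exactly $k$ critical points.*

In the next statement, $\operatorname{Qcat}$ is a stable version of the category (Definition 2.2). It lies between the cup-length and $\operatorname{cat}$.

**Theorem 1.2.** *We have*
$$\operatorname{Qcat}(M)+1\ \le\ \operatorname{Lef}(T^*M)\ \le\ n+1 .$$
*If $n\ge6$, then also $\operatorname{Lef}(T^*M)\le\operatorname{cat}(M)+3$.*

**Theorem 1.3.** *The equality $\operatorname{Lef}(T^*M)=\operatorname{cat}(M)+1$ holds in each of the following cases:*

1. *$n\le3$;*
2. *$\operatorname{cat}(M)=n$, for example if $M$ is aspherical;*
3. *$M$ is $(c-1)$-connected for some $c\geq1$ with $\max\{6,3c\}\le n\le c\,(2\operatorname{cat}(M)-1)-3$.*

*For $n\ge6$, we have $\operatorname{Lef}(T^*M)=n+1$ if and only if $\operatorname{cat}(M)=n$.*

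Thus the bound $n+1$ is optimal in every dimension. For a surface of genus $g\ge1$ the minimum is $3$, whereas a Morse function has at least $2g+2$ critical points.

**Remark 1.4.** We do not know whether $\operatorname{Lef}(T^*M)=\operatorname{cat}(M)+1$ for every $M$. For $n\geq6$, the remaining gaps are the additive constant $2$ and the possible difference between $\operatorname{Qcat}$ and $\operatorname{cat}$. We do not treat the plumbings considered in [Le].

#### 1.2.1. The idea for Theorem 1.1

We follow Lee's inductive scheme. A Legendrian is dragged across the base of a product fibration, and then the fiber is enlarged. Lee does this near the attaching sphere of a handle. We do it along an arbitrary separating hypersurface, using a plane curve and a Reeb flow. The fiber can then absorb any amount of topology while only one vanishing cycle is added.

#### 1.2.2. The idea for Theorems 1.2–1.3

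Decompositions into $n+1$ balls go back to Takens [Ta]. Singhof [Sin] covered $M$ by $\operatorname{cat}(M)+1$ balls in a range similar to that of Theorem 1.3 (3), by engulfing low-dimensional polyhedra. We need balls that do not overlap, and we add a step that removes the overlaps. Outside the metastable range we use Ostrand's covering trick, as applied to category by Dranishnikov [Dr].

For the lower bound, we find two skeleta that meet only at the critical points. We shrink the zero section toward each of them and apply Lusternik–Schnirelmann theory to generating functions, in the manner of Moyaux and Vandembroucq [MV]. Intersections of skeleta and their action values also appear in [BC, HHL].

## 2. Preliminaries

### 2.1. Ball decomposition

**Definition 2.1.** A *decomposition of $M$ into $k$ balls* is a sequence of compact smooth manifolds $M_1,\dots,M_k$ such that:

- $M_1=B_1$ is an $n$-ball, and $M_k\cong M$;
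- $M_j$ is obtained from $M_{j-1}$ by gluing an $n$-ball $B_j$ along an embedding $A_j\hookrightarrow\partial M_{j-1}$ and smoothing corners, where $A_j\subset\partial B_j$ is a compact submanifold of codimension zero.

We put $D_j=\overline{\partial B_j\setminus A_j}$. The sets $A_j$ and $D_j$ may be disconnected or empty. Since $M$ is closed, $A_k=\partial B_k=\partial M_{k-1}$.

### 2.2. Liouville manifolds

Our Liouville manifolds $(X,\lambda)$ are completions of compact domains. We write $Z$ for the Liouville field and $\operatorname{Skel}$ for the set of points that do not escape under its flow. The contact boundary is $\partial_\infty X=(X\setminus\operatorname{Skel})/\text{flow}$.

A form is *admissible* if it equals $\lambda+dh$ with $h$ compactly supported. A *Liouville isomorphism* is a diffeomorphism that pulls the Liouville form back to an admissible form. We use three standard facts.

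**(F1)** A homotopy of Liouville domains induces a family of Liouville isomorphisms of their completions [CE, Proposition 11.8].

**(F2)** A Legendrian isotopy in $\partial_\infty X$ is induced by Liouville isomorphisms of $X$. One extends it to a contact isotopy and cuts off the homogeneous Hamiltonian.

**(F3)** Let $D$ be a compact manifold whose boundary is embedded as a Legendrian in the boundary of a Liouville domain. Attach one Weinstein handle for each handle of $(D,\partial D)$. This gives a Weinstein cobordism $H(D)$ in which $D$ is a Lagrangian tangent to $Z$, containing all zeros of $Z$ and their stable manifolds. See [EGL, §2] or [Le, §3].

### 2.3. Lefschetz fibration

Give $\mathbb C$ the form $\lambda_{\mathbb C}=r^2d\theta$, and let $\mathbb D$ be the unit disk. Let $F$ be a Weinstein domain with completion $(\widehat F,\lambda)$. Then $(\widehat F\times S^1,\lambda+d\theta)$ is an open subset of $\partial_\infty(\widehat F\times\mathbb C)$. A closed Lagrangian $V\subset\widehat F$ with $\lambda|_V=df$ lifts to the Legendrian $\{(x,\theta_0-f(x)) : x\in V\}$.

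Given parameterized closed exact Lagrangians $V_1,\dots,V_m$, choose disjoint intervals $I_1,\dots,I_m\subset S^1$ in counterclockwise order. After flowing $V_i$ backward along $Z$, we can lift it into $\widehat F\times I_i$. We write $\Lambda(V_1,\dots,V_m)$ for the resulting parameterized link.

An *abstract Lefschetz fibration* $(F;L_1,\dots,L_k)$ consists of $F$ and parameterized exact Lagrangian spheres $L_i$. Its total space is $F\times\mathbb D$ with critical handles attached along $\Lambda(L_1,\dots,L_k)$ [GP].

Every abstract fibration is realized, with the same total space, by an exact Lefschetz fibration $\pi:(E,\lambda)\to\mathbb D$; see [Se, §16e] and [BEE, §8]. Here $E$ is a compact exact symplectic manifold with corners, with the following properties.

- Near each critical point there is a complex chart in which $d\lambda$ is Kähler and $\pi=\mathrm{const}+\sum z_i^2$. Elsewhere the fibers are symplectic.
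- The boundary is the union of $\pi^{-1}(\partial\mathbb D)$ and a horizontal part. The symplectic connection is tangent to the horizontal part, and the fiberwise Liouville field points outward there.

The total space carries the form $\lambda+R\,\pi^*\lambda_{\mathbb C}$ with $R\gg0$.

### 2.4. Category

A subset of $M$ is *categorical* if its inclusion is null-homotopic. We have $\operatorname{cat}(M)<k$ if $k$ categorical open sets cover $M$.

**Definition 2.2.** We have $\operatorname{Qcat}(M)<k$ if, for some $N\ge1$, the space $M\times\mathbb D^N$ has an open cover $O_0,\dots,O_k$ such that:

- $O_0$ contains $M\times S^{N-1}$, and the projection $M\times S^{N-1}\to S^{N-1}$ extends over $O_0$;
- the projections $O_j\to M$ are null-homotopic for $j\ge1$.

This is the $Q$-category of Scheerer, Stanley and Tanré [SST], written in terms of covers as in [MV]. We use only the definition just given.

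# Part 1. Lefschetz fibrations from ball decompositions

## 3. Preparations

### 3.1. Spines

**Definition 3.1.** A Liouville form is *tame* if $Z$ has finitely many zeros, all hyperbolic, and every bounded half-orbit converges to a zero.

A properly embedded Lagrangian $L$ is *repelling* if the form vanishes on $L$ and, at each zero lying on $L$, the stable subspace is tangent to $L$. It is a *spine* if, in addition, it contains all zeros.

Weinstein forms with Morse Lyapunov functions are tame. The skeleton of a tame form is the union of the stable manifolds, and the form vanishes on each of them. A repelling Lagrangian is $Z$-invariant, so it contains the stable manifolds of its zeros. In particular, a spine contains the skeleton.

Our model is the following. Let $V$ be a closed Riemannian manifold and $\varphi$ a $C^2$-small Morse function on it. On $T^*V$ put
$$\lambda_\varphi=p\,dq-d\langle p,\nabla\varphi\rangle .$$
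Its Liouville field $Z_\varphi$ is $p\,\partial_p$ plus the cotangent lift of $\nabla\varphi$. Hence
$$Z_\varphi|p|^2\ge|p|^2,\qquad Z_\varphi(|p|^2+\varphi)\ge|p|^2+|\nabla\varphi|^2 . \tag{3.1}$$
This form is Weinstein, and the zero section is a spine.

**Lemma 3.2.** *Let $\lambda$ be tame and let $V$ be a closed repelling Lagrangian.*

1. *If $V$ is a spine, the underlying domain is Liouville homotopic to the disk cotangent bundle $D^*V$.*
2. *Let $C\subset V$ be a compact submanifold of codimension zero. There is a tame admissible form for which $V$ is repelling and which has a Liouville subdomain $W$ with $W\cap V=C$ and $\partial W\cap V=\partial C$.*

*Proof.* Let $\Phi^t$ be the linearized flow on the normal bundle $T^*V$. Every backward orbit in $V$ converges to a zero whose normal eigenvalues have positive real part. So $\Phi^{-t}v\to0$ for each normal vector $v$.

By compactness, every unit vector is halved in length within a bounded time. Iterating, we find $T$ with $\|\Phi^{-T}v\|<\|v\|$ for all $v\ne0$. The metric $|v|^2=\int_0^T\|\Phi^{-t}v\|^2dt$ has derivative $\|v\|^2-\|\Phi^{-T}v\|^2>0$ along $\Phi^t$. The nonlinear error is $O(|p|^3)$. Thus $Z|p|^2>0$ on $U\setminus V$ for a small Weinstein neighborhood $U=\{|p|^2\le2\delta\}$.

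(1) The skeleton is $V$, so the complement of $U$ is a trivial cobordism. On $U$, the linear homotopy from $\lambda$ to $p\,dq$ keeps the Liouville field pointing outward.

(2) Choose a Morse function $\varphi$ with regular value $0$ and $\{\varphi\le0\}=C$. Scale it so that $|\varphi|<\delta$ and (3.1) holds. On $U$ we have $\lambda_\varphi-\lambda=dh$, since both forms vanish on $V$. Let $\chi$ be a cutoff function of $|p|^2$, equal to $1$ for $|p|^2\le\delta$ and to $0$ near $\partial U$.

The Liouville field of $\lambda+d(\chi h)$ is $(1-\chi)Z+\chi Z_\varphi$ plus a field tangent to the levels of $|p|^2$. It increases $|p|^2$ on $U\setminus V$, equals $Z_\varphi$ near $V$, and equals $Z$ outside $U$. So the new form is tame and $V$ is repelling. Take $W=\{|p|^2+\varphi\le0\}$. ∎

**Definition 3.3.** Let $N$ be a compact manifold. A Legendrian embedding $\partial N\to\partial_\infty X$ *bounds the spine $N$* if some tame admissible form has a spine whose compactification is diffeomorphic to $N$, by a diffeomorphism extending this embedding.

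This property is preserved by Liouville isomorphisms. By (F2), it is also preserved by Legendrian isotopies.

**Lemma 3.4.** *Whether $\Lambda(V_1,\dots,V_m)$ bounds the spine $N$ in $\widehat F\times\mathbb C$ does not depend on the intervals, the lifts, or the admissible form on $\widehat F$. It is unchanged by exact isotopies of the $V_i$.*

*Proof.* Join two sets of choices by a path, and write the lifts as $\theta=\theta_i-f_i$ with $\theta_i\in I_i$. Flowing $V_i$ backward for time $T$ multiplies $f_i$ by $e^{-T}$. For large $T$, the lifts therefore stay over disjoint intervals along the whole path. Apply (F1) and (F2). ∎

### 3.2. Technical statement of Theorem 1.1

**Theorem 3.5** (= Theorem 1.1). *Given a decomposition of $M$ into $k$ balls, there is an abstract Lefschetz fibration $(F;L_1,\dots,L_k)$ whose total space is Liouville homotopic to $D^*M$. Its fiber is*
$$F=D^*(\partial B_1)\cup H(D_2)\cup\dots\cup H(D_{k-1}),$$
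*and $L_j$ is parameterized by $\partial B_j$.*

## 4. Proof of Theorem 3.5

### 4.1. Induction hypotheses

Let $N_j$ be $M_j$ with a smaller concentric open ball removed from each of $B_1,\dots,B_j$. Thus
$$\partial N_j=\partial B_1\sqcup\dots\sqcup\partial B_j\sqcup\partial M_j .$$
For $1\le j\le k-1$, we construct a Weinstein domain $F_j$ and exact Lagrangians $L_1,\dots,L_j,V_j$ in it, parameterized by these boundary pieces. They will satisfy:

**(IH 1)** The link $\Lambda(L_1,\dots,L_j,V_j)$ bounds the spine $N_j$ in $\widehat F_j\times\mathbb C$.

**(IH 2)** $V_j$ is repelling for some tame admissible form on $\widehat F_j$.

### 4.2. The base and the final steps

Take $F_1=D^*S^{n-1}$ with a form $\lambda_\varphi$, and let $L_1=V_1$ be the zero section. Then $S^{n-1}\times\mathbb R$ is a spine for the product form, and both hypotheses hold.

Suppose they hold for $j=k-1$. Put $F=F_{k-1}$ and $L_k=V_{k-1}$, which is parameterized by $\partial M_{k-1}=\partial B_k$. Choose a large domain in $\widehat F\times\mathbb C$, near whose boundary the form from (IH 1) equals the product form. Attach critical handles along $\Lambda(L_1,\dots,L_k)$.

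With the product form, the result is the total space of $(F;L_1,\dots,L_k)$. With the form from (IH 1), it is tame and has a closed spine, namely $N_{k-1}$ together with the $k$ core disks. This spine is diffeomorphic to $M$. The two forms are linearly homotopic, so Lemma 3.2 (1) gives the theorem.

### 4.3. Preparations for the Legendrian isotopy

Let $2\le j\le k-1$, and assume the hypotheses for $j-1$. Write
$$F=F_{j-1},\quad V=V_{j-1},\quad A=A_j\subset V,\quad C=\overline{V\setminus A},\quad D=D_j .$$
The manifolds $A$, $C$ and $D$ have a common boundary $S$. Moreover,
$$\partial B_j=A\cup_S D,\qquad\partial M_j=C\cup_S D .$$
The punctured ball $B_j$ is $(A\times[-1,1])\cup(D\times[-1,1])$, and attaching the first part to $N_{j-1}$ only adds a collar. Hence
$$N_j\cong N_{j-1}\cup_{S\times[-1,1]}\bigl(D\times[-1,1]\bigr), \tag{4.1}$$
where $S\times[-1,1]$ is a tubular neighborhood of $S$ in $V$.

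Apply Lemma 3.2 (2) to $C\subset V$. Call the resulting form $\lambda$, and put $Y=\partial W$ and $\alpha=\lambda|_Y$. The Liouville flow embeds $(Y\times\mathbb R_{>0},\rho\alpha)$ in $\widehat F$. The Lagrangian $V$ meets this set in $S\times\mathbb R_{>0}$, with small $\rho$ lying in $C$ and large $\rho$ in $A$. Let $\mathcal R_\tau$ be the Reeb flow of $\alpha$.

**Lemma 4.1.** *There is $\epsilon>0$ such that $(s,\tau)\mapsto\mathcal R_\tau(s)$ embeds $S\times[-\epsilon,0]$ in $Y$, and $\mathcal R_{-\epsilon}(S)$ misses the skeleton of $\lambda$.*

*Proof.* Near the Legendrian $S$, use $1$-jet coordinates with $\alpha=d\tau-p\,dq$. Then $\mathcal R_{-\epsilon}(S)=\{p=0,\ \tau=-\epsilon\}$. The skeleton meets $Y$ in finitely many immersed isotropic submanifolds. If one of them meets $\mathcal R_{-\epsilon}(S)$, then $d\tau=p\,dq=0$ on its tangent space there. So $-\epsilon$ is a critical value of $\tau$ on that submanifold. By Sard's theorem, almost every small $\epsilon$ works. ∎

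Remove $(Y\cap\operatorname{Skel})\times\{0\}$ from $(Y\times\mathbb C,\alpha+\lambda_{\mathbb C})$. This gives a second chart of $\partial_\infty(\widehat F\times\mathbb C)$. The transition to $\widehat F\times S^1$ is
$$(y,re^{i\theta})\longmapsto\bigl((y,\rho=r^{-2}),\theta\bigr). \tag{4.2}$$

By Lemma 3.4, we may take the lift of $V$ to be $V\times\{\theta=0\}$. We place the lifts of $L_1,\dots,L_{j-1}$ at angles in $(-\frac{7\pi}4,-\frac{3\pi}2)$.

### 4.4. Legendrian isotopy

Let $\Omega=\{re^{i\theta}:r>0,\ -\frac{3\pi}2<\theta<\frac\pi4\}$. Consider injective immersions $w:\mathbb R\to\Omega\cup\{0\}$, and put
$$\tau(t)=-\int_{-\infty}^t w^*\lambda_{\mathbb C}.$$
We require that:

- (a) $w(t)=e^{-t}$ for $t\ll0$, and $w(t)=e^{-t+i\theta_+}$ for $t\gg0$ and some $\theta_+$;
- (b) $\tau(t)=0$ for $t\gg0$;
- (c) $\tau(t)=-\epsilon$ if $w(t)=0$.

Such a curve defines a Legendrian embedding $\Lambda_w$ of $V$. On $S\times\mathbb R_{>0}\subset V$, with $\rho=e^{2t}$, it is given in the second chart by
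$$(s,t)\longmapsto\bigl(\mathcal R_{\tau(t)}(s),\,w(t)\bigr).$$
On the rest of $C$ it is $x\mapsto(x,0)$, and on the rest of $A$ it is $x\mapsto(x,\theta_+)$, both in the first chart.

The formulas agree by (a), (b) and (4.2). The image lies in the charts by (c) and Lemma 4.1. It is Legendrian by the definition of $\tau$, and embedded because $w$ is injective. It misses the lifts of the $L_i$ by the choice of $\Omega$.

The curve $w_0(t)=e^{-t}$ gives the original lift of $V$. Let $w_1$ be a curve made of the following four arcs.

1. It comes from infinity along the positive real axis, makes one bump, and returns to that axis. Along this arc $r$ strictly decreases, $|\theta|<\frac\pi4$, and $\int r^2d\theta=\epsilon$.
2. It continues along the real axis through the origin, to the ray $\theta=-\pi$.
3. It turns clockwise, with $\theta$ strictly decreasing from $-\pi$ to $-\frac{5\pi}4$, and $\int r^2d\theta=-\epsilon$.
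4. It runs toward the origin along the ray $\theta_+=-\frac{5\pi}4$.

This curve satisfies (a)–(c).

**Lemma 4.2.** *The embeddings $\Lambda_{w_0}$ and $\Lambda_{w_1}$ are Legendrian isotopic in the complement of the lifts of $L_1,\dots,L_{j-1}$.*

*Proof.* Near the origin, push the second arc slightly into the lower half-plane. The curve stays injective, since the last two arcs lie in the upper half-plane. It is now a properly embedded curve in the sector $\Omega$, running from infinity to the vertex. It can be straightened to $w_0$ through embedded curves in $\Omega$ satisfying (a), with $\theta_+$ varying.

Along this family, $\int w^*\lambda_{\mathbb C}$ is a smooth function of the parameter which vanishes at both ends. Cancel it by a further bump, placed so far out on the positive real axis that it stays in $\Omega$. This gives (b). Condition (c) holds because only $w_1$ passes through the origin. ∎

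### 4.5. Attaching subcritical handles and induction hypotheses

Cut $\Lambda_{w_1}$ along the copy of $S$ where $w_1=0$. Project the two halves to $\widehat F$, and call the images $C'$ and $A'$. By (4.2), their parts in $Y\times\mathbb R_{>0}$ are described by the curves $(\tau(t),|w_1(t)|^{-2})$ in the $(\tau,\rho)$-plane.

For $C'$, the coordinate $\rho$ strictly increases, so $C'$ is embedded. For $A'$, the curve descends along $\tau=-\epsilon$, crosses to $\tau=0$ with $\tau$ strictly increasing, and ascends along $\tau=0$. So $A'$ is embedded by Lemma 4.1. Outside a compact set, both coincide with the cylinder $\mathcal R_{-\epsilon}(S)\times\mathbb R_{>0}$, which escapes to infinity.

Enlarge $F$ inside $\widehat F$ so that its interior contains all the compact sets used in the construction. The cylinder meets $\partial F$ in a Legendrian $S'\cong S$. Viewed in $\partial(F\times\mathbb D)$, the Legendrian $\Lambda_{w_1}$ consists of:

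- a lift of $A'\cap F$, at angles in $[-\frac{5\pi}4,-\pi]$;
- the product $S'\times[-1,1]\subset\partial F\times\mathbb D$;
- a lift of $C'\cap F$, at angles in $(-\frac\pi4,\frac\pi4)$.

Attach $H(D)$ along $S'$ and define
$$F_j=F\cup H(D),\qquad L_j=(A'\cap F)\cup D,\qquad V_j=(C'\cap F)\cup D .$$
The domain $F_j$ is Weinstein, because $\lambda$ agrees with the Weinstein form of $F$ near $\partial F$.

*Proof of (IH 1).* By induction and Lemma 4.2, the new link bounds the spine $N_{j-1}$ for some tame admissible form $\mu$. Let $\phi^T$ be the product Liouville flow. Replace $\mu$ by $e^{-T}(\phi^T)^*\mu$ for large $T$, and the spine by its preimage. Then $\mu$ equals the product form outside a compact subset of the interior of $F\times\mathbb D$. Extend it over $H(D)\times\mathbb D$ by the product form.

Orbits cross $\partial F\times\mathbb D$ in one direction only, so the extended form is tame. The Lagrangian
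$$\bigl(N_{j-1}\cap(F\times\mathbb D)\bigr)\cup\bigl(D\times[-1,1]\bigr)$$
is invariant. It is smooth along $S'\times[-1,1]$, since near this set both parts are swept out by the flow. It contains the new zeros and is tangent to their stable subspaces. Its completion is therefore a spine, which compactifies to $N_j$ by (4.1).

The boundary of this spine consists of lifts of $L_1,\dots,L_j,V_j$ over disjoint intervals in the required order. In particular, $L_j$ and $V_j$ are exact.

*Proof of (IH 2).* Along the lift of $C'$ we have $\theta=\kappa(\rho)$, for a compactly supported function $\kappa$ on $\mathbb R_{>0}$. Regard $\kappa(\rho)$ as a function on $\widehat F$. We may assume that its support lies in the interior of $F$.

Since the lift is Legendrian, $\lambda'=\lambda+d\kappa(\rho)$ vanishes on $V_j$. Its Liouville field differs from that of $\lambda$ only on a compact collar $Y\times[\rho_0,\rho_1]$, and there only by a multiple of the Reeb field. Orbits still cross this collar in finite time and at most once. So $\lambda'$ is tame and has the same zeros. Near each zero on it, $V_j$ coincides with $V$ or with $D$. Hence $V_j$ is repelling.

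This completes the induction and the proof of Theorem 3.5. ∎

# Part 2. The minimal number of critical points

## 5. Decompositions into few balls

### 5.1. Merging handles

The following lemma is essentially due to Takens [Ta].

**Lemma 5.1.** *Suppose handles of index between $1$ and $n-1$ are attached to a compact manifold $M'$ along disjoint regions, and that $\partial M'$ is connected. Then the result is obtained from $M'$ by attaching one ball. Consequently, $M$ has a decomposition into at most $n+1$ balls.*

*Proof.* Choose disjoint arcs in $\partial M'$ which meet the attaching regions only at their endpoints and join the handles in the pattern of a tree. Lay a thin half-tube along each arc, with its flat face on $\partial M'$ and its ends on the two handles. Each half-tube is glued along an $(n-1)$-disk, so the diffeomorphism type does not change. The handles and half-tubes form a boundary connected sum of balls, which is a ball.

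Now take a handle decomposition of $M$, ordered by index, with one $0$-handle and one $n$-handle. For $1\le i\le n-1$, the union of the handles of index less than $i$ has connected boundary. So all $i$-handles merge into one ball. ∎

### 5.2. From colorings to balls

Color the vertices of a smooth triangulation of $M$ with colors $1,\dots,k$. Let $K_i$ be the full subcomplex spanned by color $i$. For $i\ne j$, let $K_{ij}$ be the one spanned by colors $i$ and $j$.

**Proposition 5.2.** *Let $n\ge6$ and $2d\le n-2$. Suppose that every $K_i$ is categorical, and that*
$$\dim K_i<d,\qquad\dim K_{ij}<n-d\quad\text{for all } i\ne j .$$
*Then $M$ has a decomposition into at most $k$ balls.*

*Proof.* Discard unused colors. We work piecewise linearly until Step 4, using regular neighborhoods and general position as in [RS, Chapters 3 and 5].

Let $m_i(x)$ be the largest barycentric coordinate of $x$ at a vertex of color $i$, and put $P_i=\{m_i=\max_l m_l\}$. This is the union of the dual cells of color $i$, and a regular neighborhood of $K_i$. Like all unions of dual cells, these pieces satisfy:

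$(*)$ Every union of pieces is a manifold. Two unions with no common piece meet in a compact $(n-1)$-manifold, whose boundary is its intersection with the remaining pieces.

In particular, $Q_{ij}=P_i\cap\bigcup_{l\ne i,j}P_l$ is an $(n-1)$-manifold with boundary $Q_{ij}\cap P_j$.

There is a deformation retraction
$$P_i\setminus K_{ij}\longrightarrow Q_{ij} \tag{5.1}$$
which preserves both $P_j$ and its complement. To define it, multiply all coordinates of colors $i$ and $j$ by a common factor, decreasing from $1$ to $\max_{l\ne i,j}m_l/m_i$, and renormalize. The ratio $m_j/m_i$ does not change.

*Step 1: cones.* Let $X_j$ be the abstract cone with base $K_j$, so $\dim X_j\le d$. We construct disjoint embeddings $g_j:X_j\to M\setminus\operatorname{int}P_j$ such that:

1. $g_j^{-1}(P_j)$ is the base $K_j$, and $g_j:K_j\to P_j$ is a homotopy equivalence;
2. $g_j(X_j)$ misses $K_{ij}$ for all $i\ne j$.

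Push $K_j$ off itself in $P_j$ and then onto $\partial P_j$. The resulting map is null-homotopic in $M$. By general position it is null-homotopic in $M\setminus K_j$, and hence in $M\setminus\operatorname{int}P_j$. Using a collar, we obtain a map $g_j$ satisfying (1).

Put these maps in general position, first on the bases in $\partial P_j$ and then on the cones. They become disjoint embeddings because $2d\le n-2$. They satisfy (2) because $d+\dim K_{ij}<n$.

*Step 2: moving the cones out of the interiors.* Treat the pairs $i\ne j$ one at a time. Put $T=g_j^{-1}(P_i)$ and $T_0=g_j^{-1}(Q_{ij})$. The frontier of $T$ in $X_j$ lies in $T_0$.

Compose $g_j|_T$ with (5.1). The new map $T\to Q_{ij}$ is unchanged on $T_0$, and sends exactly $T\cap K_j$ to $\partial Q_{ij}$. Apply general position relative to $T_0$, first in $\partial Q_{ij}$ and then in $Q_{ij}$. Since $(d-1)+d<n-2$ and $2d<n-1$, the map becomes an embedding that misses the other cones.

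The set $X_j\setminus T$ maps outside $P_i$, so $g_j$ is still an embedding. Properties (1) and (2) persist, and $g_j(X_j)$ now misses $\operatorname{int}P_i$. Later modifications move points only into boundaries of pieces. At the end, every cone misses the interior of every piece.

*Step 3: new pieces.* Subdivide so that all pieces and cones are subcomplexes. Let $R_j$ be disjoint derived neighborhoods of the cones $g_j(X_j)$, and let $R=\bigcup R_j$. Put
$$B_j=R_j\cup\overline{P_j\setminus R}.$$
The frontier of $R$ has a bicollar compatible with all the $P_i$, so the $B_j$ again satisfy $(*)$.

For $l\ne j$, the set $R_l\cap P_j$ is a regular neighborhood in $P_j$ of a subpolyhedron of $\partial P_j$. It is a partial collar, and removing it does not change the homeomorphism type. Hence $B_j\cong P_j\cup R_j$.

This manifold collapses to $P_j\cup g_j(X_j)$, which is contractible by (1). It collapses further to the union of $g_j(X_j)$, $K_j$, and the trail of $g_j(K_j)$ under the collapse of $P_j$ to $K_j$. That polyhedron has dimension at most $d\le n-3$. Therefore $\partial B_j$ is simply connected.

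*Step 4: smoothing.* Put $M_j=B_1\cup\dots\cup B_j$. By $(*)$, the set $B_j\cap M_{j-1}$ is a properly embedded bicollared hypersurface of $M_j$. By the Cairns–Hirsch product theorem [HM], any smoothing of $M_j$ can be isotoped to make this hypersurface smooth.

Starting with $M_k=M$ and descending, we smooth all $M_j$ and $B_j$, rounding corners after each cut. Each $B_j$ is contractible with simply connected boundary. Since $n\ge6$, it is a smooth ball by the $h$-cobordism theorem. ∎

### 5.3. From categorical covers to colorings

We first recall Ostrand's trick; compare [Dr].

**Lemma 5.3.** *There are $\operatorname{cat}(M)+3$ categorical open sets such that every point of $M$ lies in at least three of them.*

*Proof.* Suppose every point lies in at least $m\geq 1$ of the categorical open sets $U_1,\dots,U_k$. For $|I|=m$, the closed sets $M\setminus\bigcup_{i\notin I}U_i$ are pairwise disjoint, and each lies in some $U_i$. They thus have disjoint categorical open neighborhoods. The union $U_{k+1}$ of these is categorical, since $M$ is connected. Every point now lies in at least $m+1$ sets. Apply this twice to a minimal cover. ∎

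**Lemma 5.4.** *Let $M$ be $(c-1)$-connected, $c\geq1$, and covered by categorical open sets $U_1,\dots,U_k$. Let $q,s\ge0$ be integers with $n+1\le ck+3q+s$. If $q>0$, assume that every point lies in at least three of the $U_i$. Then some triangulation has a $k$-coloring with all $K_i$ categorical and*
$$\dim K_i<c+q+s,\qquad\dim K_{ij}<2c+2q+s .$$

*Proof.* Choose a partition of unity $\rho_i$ subordinate to the cover. If $q>0$, arrange that $\rho_i\le\frac13$. For this, normalize bump functions with values in $[0,1]$, at least three of which equal $1$ at each point. For $x\in M$, divide $[0,1]$ into consecutive closed intervals $I_i(x)$ of lengths $\rho_i(x)$.

Partition $\{0,\dots,n\}$ into sets $J_1,\dots,J_k,J',J''$ with
$$|J_i|\le c,\qquad|J'|\le3q,\qquad|J''|\le s .$$
Assign to the elements $a\in J'$ distinct points $t_a\in\{0,\frac1{3q-1},\dots,1\}$.

Take a fine triangulation. We color its barycentric subdivision, whose simplices are flags. The barycenter $x$ of an $a$-dimensional simplex receives:

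- the color $i$, if $a\in J_i$;
- a color $i$ with $\rho_i(x)>0$ and $t_a\in I_i(x)$, if $a\in J'$;
- any color $i$ with $\rho_i(x)>0$, if $a\in J''$.

Along a flag, the intervals $I_i(x)$ are almost constant. Any $q+1$ of the points $t_a$ span a length of at least $\frac q{3q-1}>\frac13$. So a flag has at most $q$ vertices of the second kind in each color. This gives the dimension bounds.

If the triangulation is fine enough, every simplex of $K_i$ with a vertex of the second or third kind lies in $U_i$. The union of these simplices is therefore categorical. The remaining simplices of $K_i$ have dimension at most $c-1$. The null-homotopy extends over them, because $M$ is $(c-1)$-connected. ∎

**Proposition 5.5.** *Let $n\ge6$.*

1. *$M$ has a decomposition into at most $\operatorname{cat}(M)+3$ balls.*
2. *If $M$ is $(c-1)$-connected, $\operatorname{cat}(M)<k$, and $3c\le n\le c(2k-3)-3$, then $M$ has a decomposition into at most $k$ balls.*

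*Proof.* We combine Lemma 5.4 and Proposition 5.2 with $d=c+q+s$. We must check that
$$n+1\le ck+3q+s,\qquad 2(c+q+s)\le n-2,\qquad 3c+3q+2s\le n. \tag{5.2}$$

(1) If $\operatorname{cat}(M)=1$, then $M$ is a homotopy sphere. It is a union of two balls by the $h$-cobordism theorem. Otherwise use the cover from Lemma 5.3, with $k=\operatorname{cat}(M)+3\ge5$ and $c=1$. Write $n=3q+3+e$ with $q\ge1$ and $e\in\{0,1,2\}$. Put $s=1$ if $e=2$, and $s=0$ otherwise. The three inequalities follow from $e\le1+s$, from $1+2s\le q+e$, and from $2s\le e$, respectively.

(2) Put $q=0$ and $s=\max\{0,n+1-ck\}$. If $s=0$, then (5.2) follows from $n\ge\max\{6,3c\}$. If $s>0$, the hypothesis $2ck\ge n+3+3c$ gives $2s\le n-1-3c$, which implies (5.2). ∎

## 6. The lower bound

**Proposition 6.1.** *Let $\pi:E\to\mathbb D$ be an exact Lefschetz fibration with $k$ critical values, possibly with several critical points over each. Suppose that the completion of its total space is exact symplectomorphic to $T^*M$. Then $\operatorname{Qcat}(M)<k$.*

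### 6.1. Two skeleta

Deform $\pi$ by an isotopy of the base which is a translation near each critical value, so that all critical values become real. Add to $\lambda$ an exact form supported near the critical points, so that $\lambda$ vanishes at them. Put
$$\lambda^\pm=\lambda+R\,\pi^*\bigl(\lambda_{\mathbb C}\pm\tfrac12\,d\operatorname{Re}z\bigr).$$

**Lemma 6.2.** *For large $R$, the Liouville fields $Z^\pm$ of $\lambda^\pm$ point outward along $\partial E$. Their skeleta $\mathfrak c^\pm$ meet only at critical points of $\pi$.*

*Proof.* At a regular point, identify the horizontal plane with $\mathbb C$ by $d\pi$. On it, write $d\lambda=b\,d\lambda_{\mathbb C}$ and $\lambda=\iota_a\,d\lambda_{\mathbb C}$, with $b\in\mathbb R$ and $a\in\mathbb C$. The vertical part of $Z^\pm$ is the fiberwise Liouville field, and
$$d\pi(Z^\pm)=\frac{a+\frac R2\left(\pi\mp\frac i2\right)}{b+R}.$$

Near a critical point the horizontal plane is a complex line, so $b>0$ there. Hence $b$ is bounded below. At distance $\varepsilon$ from a critical point, $\lambda=O(\varepsilon)$, while unit vectors have horizontal lifts of length $O(1/\varepsilon)$. Hence $a$ is bounded.

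Take $R>4\sup|a|$ with $b+R>0$ everywhere. Then $Z^\pm$ points outward. Also, $Z^+$ strictly decreases $\operatorname{Im}\pi$ at every regular point with $\operatorname{Im}\pi\le0$. Such a point flows into a compact set $\{\operatorname{Im}\pi\le-\eta\}$ without critical points, and then leaves $E$. So $\operatorname{Im}\pi>0$ at all regular points in $\mathfrak c^+$. Likewise, $\operatorname{Im}\pi<0$ at all regular points in $\mathfrak c^-$. ∎

### 6.2. Proof of Proposition 6.1

*Step 1: a generating function.* Regard $E$ as a subset of $T^*M$. On $E$ we have $p\,dq=\lambda^\pm+dg^\pm$, where $g^+-g^-=-R\operatorname{Re}\pi$. Let $c_1<\dots<c_k$ be the values of $g^+-g^-$ at the critical points of $\pi$.

The backward Liouville flow of the completion of $E$ moves the zero section to an exact Lagrangian $L\subset\operatorname{int}E$. Let $L_t^\pm$ be the image of $L$ under the time $-t$ flow of $Z^\pm$. It is Hamiltonian isotopic to the zero section, and lies arbitrarily close to $\mathfrak c^\pm$ for large $t$. The form $p\,dq$ has a primitive $g^\pm+O(e^{-t})$ on it.

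By Sikorav's theorem [Sik], $L_t^\pm$ has a generating function $G^\pm(q,\xi^\pm)$ equal to a nondegenerate quadratic form in $\xi^\pm$ outside a compact set. Add constants so that $G^\pm$ induces the primitive above. Put
$$G(q,\xi)=G^+(q,\xi^+)-G^-(q,\xi^-).$$
For a nondegenerate quadratic form $Q(\xi)$, the function $G-Q$ and its first derivatives are bounded. The points with $\partial_\xi G=0$ correspond to pairs $x^\pm\in L_t^\pm\cap T_q^*M$. At such a point,
$$\partial_qG=x^+-x^-,\qquad G=g^+(x^+)-g^-(x^-)+O(e^{-t}).$$

Let $\Gamma\subset M$ be the projection of the finite critical set of $\pi$. Fix a metric and $r>0$ such that the open $2r$-neighborhood $U$ of $\Gamma$ is a union of disjoint balls. Then $U$ is categorical.

By Lemma 6.2 and compactness, there is $\delta>0$ such that $|x^+-x^-|\ge2\delta$ whenever $\operatorname{dist}(q,\Gamma)\ge r$ and $t$ is large. Choose $\eta>0$ with $2\eta<\delta r$, so small that the intervals $[c_j-\eta,c_j+\eta]$ are disjoint. Fix $t$ so large that all critical values of $G$ lie in their interiors.

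*Step 2: the flow.* Since $|\nabla_\xi G|\to\infty$ as $|\xi|\to\infty$, there is $\kappa>0$ such that
$$|\nabla_qG|^2+\kappa|\nabla_\xi G|^2\ge\delta^2\quad\text{whenever }\operatorname{dist}(q,\Gamma)\ge r .$$
Consider the complete flow $\dot q=-\nabla_qG$, $\dot\xi=-\kappa\nabla_\xi G$. In the region just described,
$$-\dot G\ge\max\{\delta^2,\ \delta|\dot q|\}.$$
An orbit starting with $q\notin U$ either stays in this region or travels a distance at least $r$ in $M$ before leaving it. In both cases, $G$ drops by more than $2\eta$ within time $3\eta/\delta^2$. Moreover, $-\dot G$ has a positive lower bound wherever $G$ lies outside the intervals $(c_j-\eta,c_j+\eta)$.

Put $a_j=c_j+\eta$ for $j\ge1$. Choose $a_0$ below these intervals and below $\inf(G-Q)$. Let $\mathbb D^N$ be a disk in the negative eigenspace of $Q$, so large that $G<a_0$ on $M\times S^{N-1}$. After stabilizing, we may assume $N\ge1$.

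By the estimates above, the flow map $\psi$ at a sufficiently large time satisfies
$$\psi(M\times\mathbb D^N)\subset\{G<a_k\},\qquad\psi\bigl(\{G\le a_j,\ q\notin U\}\bigr)\subset\{G<a_{j-1}\}\quad(1\le j\le k). \tag{6.1}$$

*Step 3: the cover.* Define open subsets of $M\times\mathbb D^N$ by
$$O_j=\{x:\psi^j(x)\text{ lies over }U\}\quad(1\le j\le k),\qquad O_0=\{x:G(\psi^{k+1}(x))<a_0\}.$$
They cover $M\times\mathbb D^N$ by (6.1). For $j\ge1$, the flow deforms the projection $O_j\to M$ to a map into $U$, so this projection is null-homotopic.

On $\{G<a_0\}$ we have $Q<0$, so the component of $\xi$ in the negative eigenspace is nonzero. Its direction at $\psi^{k+1}(x)$ defines a map $O_0\to S^{N-1}$. On $M\times S^{N-1}$, the flow gives a homotopy from this map to the projection. By homotopy extension, the projection itself extends over $O_0$. ∎

### 6.3. Comparison with the category

The next lemma is known in homotopy theory; compare [SST, Va]. We include a proof from Definition 2.2.

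**Lemma 6.3.** *Suppose $\operatorname{Qcat}(M)<k$.*

1. *Over any commutative ring, every product of $k$ cohomology classes of positive degree on $M$ vanishes.*
2. *If $M$ is $(c-1)$-connected and $n\le2ck-3$, then $\operatorname{cat}(M)<k$.*

*Proof.* Put $X=M\times\mathbb D^N$.

(1) The pullback of a class $u_j$ of positive degree vanishes on $O_j$, so it lifts to $H^*(X,O_j)$. The Thom class $e\in H^N(X,M\times S^{N-1})$ is the coboundary of a class pulled back from $S^{N-1}$. That class extends over $O_0$, so $e$ lifts to $H^N(X,O_0)$. Hence $e\,u_1\cdots u_k=0$. The Thom isomorphism gives $u_1\cdots u_k=0$.

(2) Let $\mathcal G\to M$ be the $k$-fold fiberwise join of the based path fibration. Its fiber $\Phi=(\Omega M)^{*k}$ is $(ck-2)$-connected. By Schwarz's theorem, it has a section if and only if $\operatorname{cat}(M)<k$; see [CLOT].

The null-homotopies lift $O_j\to M$ to the path fibration. Combine these lifts with the map $O_0\to S^{N-1}$, using a partition of unity whose $O_0$-term equals $1$ on $M\times S^{N-1}$. We obtain a fiber-preserving map $X\to\mathcal G*_MS^{N-1}$ extending the inclusion of $M\times S^{N-1}$.

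This is a section of a fibration $\mathcal G'\to M$. Its fiber $\Phi'$ consists of the maps $\mathbb D^N\to\Phi*S^{N-1}$ that extend the inclusion of $S^{N-1}$. Sending $x$ to the cone $x*S^{N-1}$ defines a fiberwise map $\mathcal G\to\mathcal G'$.

Collapsing one such cone identifies $\Phi\to\Phi'$, up to weak equivalence, with the suspension map $\Phi\to\Omega^N\Sigma^N\Phi$. By Freudenthal's theorem, this map is $(2ck-3)$-connected. Since $n\le2ck-3$, the section of $\mathcal G'$ lifts up to homotopy to $\mathcal G$. ∎

## 7. Proofs of Theorems 1.2–1.3 and examples

*Proof of Theorem 1.2.* The lower bound is Proposition 6.1. The upper bounds follow from Theorem 3.5, together with Lemma 5.1 and Proposition 5.5 (1). ∎

*Proof of Theorem 1.3.* Write $\ell=\operatorname{cat}(M)$. In each case it suffices to find a decomposition into at most $\ell+1$ balls and to show that $\operatorname{Qcat}(M)\ge\ell$.

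For (3), apply Proposition 5.5 (2) with $k=\ell+1$, and Lemma 6.3 (2) with $k=\ell$.

For (2) with $n\ge3$, apply Lemma 5.1, and Lemma 6.3 (2) with $c=1$ and $k=n$.

Let $n=2$. The sphere is a union of two balls and has cup-length $1$. Every other surface has mod $2$ cup-length $2$. Apply Lemmas 5.1 and 6.3 (1).

Let $n=3$. By (2), we may assume $\ell\le2$. Then $\pi_1(M)$ is free [GG]. By the prime decomposition and the Poincaré conjecture, $M$ is $S^3$ or a connected sum of $S^2$-bundles over $S^1$. The sphere is treated as before.

In the remaining case, the mod $2$ cup-length is $2$. There is a handle decomposition in which each $2$-handle is attached around one foot of a $1$-handle. All $1$-handles and $2$-handles are then attached to disjoint regions on the boundary of the $0$-handle. Lemma 5.1 gives three balls.

Finally, if $n\ge6$ and $\ell<n$, then Proposition 5.5 (2) with $c=1$ and $k=n$ gives $\operatorname{Lef}(T^*M)\le n$. ∎

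**Example 7.1.**

1. For every closed surface other than $S^2$, we have $\operatorname{Lef}(T^*M)=3$.
2. For a closed $3$-manifold, $\operatorname{Lef}(T^*M)$ is $2$, $3$ or $4$, according as $\pi_1(M)$ is trivial, free and nontrivial, or not free.
3. A closed simply connected symplectic manifold of dimension $2m\ge6$ has category $m$. Theorem 1.3 (3) with $c=2$ gives $\operatorname{Lef}(T^*M)=m+1$, regardless of its Betti numbers.
4. The group $SU(m)$ has category and cup-length $m-1$ [CLOT]. For $m\ge3$ we obtain $m\le\operatorname{Lef}(T^*SU(m))\le m+2$. A Morse function on $SU(m)$ has at least $2^{m-1}$ critical points.
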